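\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\d}{\mathrm d}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[A fluctuating two-phase flow with unmatched densities]{A fluctuating Navier--Stokes--Cahn--Hilliard system\\ with unmatched densities}
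\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35R60, 60H15, 76T06}
\keywords{Abels--Garcke--Gr\"un model; fluctuating hydrodynamics; degenerate mobility; logarithmic potential; martingale solutions.}

\begin{abstract}
We consider the Abels--Garcke--Gr\"un model for two incompressible fluids of different densities, with spatially correlated thermal noise in the stress and in the mass flux. The random mass flux also carries momentum, so that the Navier--Stokes equation contains a transport noise that depends nonlinearly on the order parameter $\vp$. We first construct global martingale solutions in two and three dimensions, for any density ratio, any noise intensity and a logarithmic potential. The mobility may be positive or degenerate, and for the mobilities $(1-\vp^2)^\alpha$, $\alpha\ge2$, the amplitude given by the fluctuation--dissipation relation is allowed. We then treat the mobility $1-\vp^2$ with the non-Lipschitz amplitude $\sqrt{1-\vp^2}$ on the torus, for any density ratio in two dimensions and for equal densities in three. In this case the It\^o correction is logarithmically singular at the pure phases, and we show that the logarithm is square integrable.
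\end{abstract}
\maketitle

\section{Introduction}
In a diffuse interface description of a binary fluid, the composition is an order parameter $\vp\in[-1,1]$ with free energy $\int_\OO(\frac12|\nabla\vp|^2+F(\vp))$. Here $\OO$ is the region filled by the fluid, of dimension $d=2,3$, and the thermodynamically relevant $F$ is the Flory--Huggins potential
\begin{equation}\label{FH}
F(s)=\tfrac{\theta_1}2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\tfrac{\theta_2}2s^2,\qquad 0<\theta_1<\theta_2 .
\end{equation}
Coupling the Cahn--Hilliard equation for $\vp$ with the Navier--Stokes equations gives Model H \cite{HH}, in which the two fluids have the same density. Abels, Garcke and Gr\"un \cite{AGG} extended it to arbitrary densities $\rho_1,\rho_2>0$. The density of the mixture is then
\[
\rho(\vp)=\varrho+\beta\vp,\qquad \varrho=\tfrac12(\rho_1+\rho_2),\quad\beta=\tfrac12(\rho_1-\rho_2),
\]
and momentum is carried both by the volume averaged velocity $u$ and by the diffusive flux $J$. Global weak solutions were constructed in \cite{ADG1} for a positive mobility $m$, and in \cite{ADG2}, following \cite{EG}, for a degenerate one.

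Thermal fluctuations add a random part to each dissipative flux \cite{Cook,HH,Donev}. By the fluctuation--dissipation relation, the random mass flux has amplitude proportional to $\sqrt{m(\vp)}$, and the random stress has amplitude proportional to $\sqrt{\nu(\vp)}$, where $\nu$ is the viscosity. If $\beta\neq0$, Galilean invariance requires the random mass flux to carry momentum, just as $J$ does. With spatially correlated noise, this leads to
\begin{align}
\d(\rho u)+\div\big[u\otimes(\rho u+\beta J)-2\nu(\vp)Du&+\nabla\vp\otimes\nabla\vp\big]\d t+\nabla\d\pi\notag\\
=-\beta\sum_k\div\big(u\otimes g(\vp)\xi_k\big)&\circ\d W_k+\sum_k\div\big(b(\vp)\Sigma_k\big)\d B_k,\label{S1}\\
\d\vp+\div(\vp u+J)\,\d t&=-\sum_k\div\big(g(\vp)\xi_k\big)\circ\d W_k,\label{S2}\\
\div u=0,\qquad J=-m(\vp)\nabla\mu,\qquad\mu&=-\Delta\vp+F'(\vp),\label{S3}\\
u=0,\quad\partial_{\bn}\vp=J\cdot\bn=0\ \text{ on }\partial\OO,\qquad(u,\vp)(0)&=(u_0,\vp_0).\label{S4}
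\end{align}
The $W_k$ and $B_k$ are independent Brownian motions, $\xi_k$ and $\Sigma_k$ are given fields, and $\circ$ denotes Stratonovich integration. The fluctuation--dissipation choice is $g=\sqrt m$, $b=\sqrt\nu$.

Several related stochastic systems have been analyzed. For a single density, singular potentials have been treated with noise that vanishes at the pure phases: see \cite{Sc} for the Cahn--Hilliard equation with degenerate mobility and non-conservative noise, \cite{DGS2} for constant mobility and conservative noise, and \cite{DGS1} for the Allen--Cahn--Navier--Stokes system. Model H with transport noise is studied in \cite{BN}, and a compressible model in \cite{FP}. The closest result with variable density is \cite{CD}. There the density is a separate transported unknown, the mobility is positive, and the transport noise is linear and solenoidal, so that no diffusive or random mass flux enters the momentum balance. Fourth order equations with noise of fluctuation--dissipation type have mostly been studied for thin films: see \cite{DGGG} for nonlinear noise in one dimension, and \cite{MG,Sau} for linear noise in two. For the second order Dean--Kawasaki equation we refer to \cite{FG,Feh}. To our knowledge, no existence result is available for the Abels--Garcke--Gr\"un model with a random mass flux, for any mobility.

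We prove two such results. Theorem~\ref{th1} covers Lipschitz amplitudes $g$ in two and three dimensions, and in particular $g=\sqrt m$ for $m=(1-\vp^2)^\alpha$, $\alpha\ge2$. Theorem~\ref{th2} covers the mobility $m=1-\vp^2$, which is the one naturally paired with \eqref{FH}, together with $g=\sqrt m$.

There are three main difficulties. First, the It\^o correction in \eqref{S1} involves a Leray projection weighted by the unknown density. It must cancel exactly in the kinetic energy, since no smallness is assumed. Second, the noise produces free energy at a rate containing $\int g''(\vp)^2|\nabla\vp|^4$. As in \cite{DGGG}, we absorb it by the dissipation of an entropy and use a cut-off in $L^\infty$. In our dimensions the energy does not control the uniform norm, and the cut-off is removed only for almost every time. The singularity of $F''$ is compensated by the degeneracy of $g$, as in \cite{Sc,DGS1}. Third, for $g=\sqrt{1-\vp^2}$ we have no bound on the free energy, and the It\^o correction of the mass flux is essentially $\nabla\operatorname{artanh}\vp$. In \eqref{S1} this term and $J$ are multiplied by $u$. To pass to the limit we prove strong $L^2$ convergence of both $\Delta\vp$ and $\operatorname{artanh}\vp$. The former follows from an entropy identity. The latter follows from a renormalized version of the pressure estimate for compressible fluids \cite{Lions}. Integrability of the logarithm for the Dean--Kawasaki equation was obtained in \cite{Feh}.

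We do not address uniqueness. We also leave open the case $g=\sqrt{1-\vp^2}$ with $d=3$ and $\beta\ne0$; see Remark~\ref{rem3d}.

Section~\ref{sec2} contains the setting and the statements. The two theorems are proved in Sections~\ref{sec3} and~\ref{sec4}.

\section{Preliminaries and main results}\label{sec2}
\subsection{Functional setting and notation}
Let $d\in\{2,3\}$. The set $\OO$ is either a smooth bounded domain of $\R^d$ or the torus $\mathbb T^d$, in which case boundary conditions are omitted. We fix $T>0$ and put $Q=(0,T)\times\OO$. The norm of $L^p(\OO)$ is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$. The pairing $(\cdot,\cdot)$ is the integral of the product, and $\overline\psi$ is the spatial mean of $\psi$. We set
\[
\ell(s)=1-s^2,\qquad \rho_*=\min\{\rho_1,\rho_2\},\qquad V_2=\{\psi\in H^2(\OO):\partial_{\bn}\psi=0\},
\]
and recall that $\|\nabla\psi\|_{H^1}\le C\|\Delta\psi\|$ on $V_2$.

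Let $H_\sigma$ and $V_\sigma$ be the usual spaces of solenoidal $L^2$ and $H^1$ fields, the latter with no-slip condition. Let $P$ be the Leray projection and $\bA$ the identity plus the Stokes operator, so that $D(\bA^2)\subset W^{2,\infty}$. We write $Du$ for the symmetric gradient; on $V_\sigma$ one has $2\|Du\|^2=\|\nabla u\|^2$. Our convention is
\[
(a\otimes c):\nabla w=a\cdot(c\cdot\nabla)w=c\cdot(\nabla w)^Ta .
\]
The span of the first $j$ eigenfunctions of $\bA$ is $Y_j$, with orthogonal projection $P_j$.

If $|\psi|\le1$, then $\nabla\psi$ and $\nabla^2\psi$ vanish a.e.\ on $\{|\psi|=1\}$. Products such as $h(\psi)\nabla\psi$ are set to zero there. We begin with a localized form of a known inequality (cf.\ \cite{LV}).

\begin{lem}\label{quartic}
If $0\le v\in V_2$ and $0<\delta\le\infty$, then
\begin{equation}\label{q1}
\int_{\{0<v<\delta\}}\frac{|\nabla v|^4}{v^2}\le16\int_{\{v<\delta\}}|\nabla^2v|^2 .
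\end{equation}
Consequently, if $\psi\in V_2$ and $|\psi|\le a$ with $a\in[1,2]$, then
\begin{equation}\label{q2}
\|\nabla\psi\|_4^4+\int_{\{|\psi|<a\}}\frac{|\nabla\psi|^4}{(a^2-\psi^2)^2}\le C\|\Delta\psi\|^2 .
\end{equation}
\end{lem}
\begin{proof}
For $\eta>0$ let $h=((v+\eta)^{-1}-(\delta+\eta)^{-1})_+$. Then
\[
I:=\int_{\{v<\delta\}}\frac{|\nabla v|^4}{(v+\eta)^2}=\int_\OO h\div(|\nabla v|^2\nabla v)\le4I^{1/2}\|\nabla^2v\|_{L^2(\{v<\delta\})}.
\]
Letting $\eta\to0$ gives \eqref{q1}. The choice $v=a\pm\psi$ gives \eqref{q2}.
\end{proof}

The next lemma is the usual compactness argument for fluids of variable density (cf.\ \cite{ADG1}).

\begin{lem}\label{vel}
Let $u_j$ be bounded in $L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma)$, and let $\vp_j\to\vp$ in $L^4(Q)$ with $|\vp|\le1$. Suppose that either $p_j=P(\rho(\vp_j)u_j)$, or $u_j\in Y_j$ and $p_j=P_j(\rho(\vp_j)u_j)$. If $p_j\to p$ in $L^2(0,T;V_\sigma^*)$, then $u_j\to u$ in $L^2(0,T;L^4)$, where $u$ is the unique solenoidal solution of $P(\rho(\vp)u)=p$.
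\end{lem}
\begin{proof}
Every weak limit $u$ solves $P(\rho(\vp)u)=p$, and this determines $u$ because $\rho(\vp)\ge\rho_*$. Moreover,
\[
\int_Q\rho(\vp_j)|u_j|^2=\int_0^T(p_j,u_j)\to\int_Q\rho(\vp)|u|^2 .
\]
As $u_j$ is bounded in $L^{10/3}(Q)$, we may replace $\rho(\vp_j)$ by $\rho(\vp)$ on the left. Hence $u_j\to u$ in $L^2(Q)$, and interpolation concludes the proof.
\end{proof}

For stochastic integrals we use the following form of \cite[Lemma 2.1]{DGT}.

\begin{lem}\label{stoch}
Let $W^j$ and $W$ be sequences of independent Brownian motions on one probability space, each relative to its own filtration. Let $f^j$ and $f$ be square summable sequences of processes, progressively measurable for the respective filtrations. Suppose that, in probability, $W^j\to W$ in $C([0,T];\R^{\mathbb N})$ and $\sum_k\int_0^T|f_k^j-f_k|^2\to0$. Then $\sum_k\int_0^\cdot f_k^j\,\d W_k^j\to\sum_k\int_0^\cdot f_k\,\d W_k$ in $L^2(0,T)$ in probability.
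\end{lem}

\subsection{Structural assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $F\in C([-1,1])\cap C^2(-1,1)$ and $-c_F\le F''\le C/\ell$ for some $c_F>0$.
\item\label{A2} $m\in C^1([-1,1])$ and $c\,\ell^\alpha\le m\le C\ell^\alpha$ with $c>0$. Either $\alpha\ge1$, or $\alpha=0$ and $F'(s)\to\pm\infty$ as $s\to\pm1$. The entropy density $\Phi$ is defined by $\Phi''=1/m$ and $\Phi(0)=\Phi'(0)=0$.
\item\label{A3} $\nu,b\in C^1([-1,1])$ and $\nu>0$; both are extended by constants to $\R$. The vector fields $\xi_k$ satisfy $\xi_k\cdot\bn=0$, the matrix fields $\Sigma_k$ are symmetric, and
\[
\sigma^2:=\sum_k\sigma_k^2<\infty,\qquad\sigma_k:=\|\xi_k\|_{W^{2,\infty}}+\|\Sigma_k\|_{W^{1,\infty}}.
\]
\item\label{A4} $u_0\in H_\sigma$, $\vp_0\in H^1(\OO)$, $|\vp_0|\le1$, $|\overline{\vp_0}|<1$ and $\Phi(\vp_0)\in L^1(\OO)$.
\end{enumerate}
The first theorem uses in addition
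\begin{enumerate}[label=\textbf{(A\arabic*)},start=5]
\item\label{A5} $g\in C([-1,1])\cap C^2(-1,1)$, with $|g|\le C\ell^{\max\{1,\alpha/2\}}$, $|g'|\le C$ and $|g''|\le C/\ell$.
\end{enumerate}
The second theorem uses instead the following homogeneity condition.
\begin{enumerate}[label=\textbf{(A\arabic*)},start=6]
\item\label{A6} $\OO=\mathbb T^d$, $\sum_k\xi_k\otimes\xi_k=2\kappa I$ for a constant $\kappa>0$, and $\sum_k\xi_k\div\xi_k=0$.
\end{enumerate}
We shall write $a_1=\sum_k(\div\xi_k)^2$ and $a_2=\sum_k\div(\xi_k\div\xi_k)$. Both are bounded by $C\sigma^2$.

\begin{remark}
The potential \eqref{FH} is admissible for $\alpha=0$ and for every $\alpha\ge1$. The entropy condition in \ref{A4} is automatic if $\alpha<2$. Assumption \ref{A5} holds for $g=\ell^{\alpha/2}$ whenever $\alpha\ge2$, and for $g=\ell$ whenever $\alpha\le2$. Assumption \ref{A6} holds for the family $c_l\cos(l\cdot x)e_i$, $c_l\sin(l\cdot x)e_i$, indexed by the frequencies $l$ and by $1\le i\le d$.
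\end{remark}

\subsection{Main results}
To write the system in It\^o form, put
\begin{equation}\label{GN}
G_k=g(\vp)\xi_k,\qquad N_k=-\div G_k,\qquad\Gamma_k=g'(\vp)N_k\xi_k,
\end{equation}
and define $U_k\in H_\sigma$ by the Lax--Milgram lemma through
\begin{equation}\label{U}
(\rho(\vp)U_k,w)=-\beta((G_k\cdot\nabla)u,w)\qquad\forall\,w\in H_\sigma .
\end{equation}
Formally, $N_k$ and $U_k$ are the coefficients of $\d W_k$ in $\d\vp$ and $\d u$. The It\^o corrections of $G_k\circ\d W_k$ and $(u\otimes G_k)\circ\d W_k$ are therefore $\frac12\Gamma_k$ and $\frac12(u\otimes\Gamma_k+U_k\otimes G_k)$. Let $q$ denote the drift of the flux of $\vp$, including its correction, and set
\[
\mathsf T=\varrho\,u\otimes u+\frac\beta2\sum_kU_k\otimes G_k-2\nu(\vp)Du .
\]
The weak form of the system is
\begin{align}
\d(\vp,\psi)&=(q,\nabla\psi)\,\d t+\sum_k(G_k,\nabla\psi)\,\d W_k,\label{W1}\\
\d(\rho(\vp)u,w)&=\big[\beta(q,(\nabla w)^Tu)+(\mathsf T,\nabla w)+(\nabla\vp\otimes\nabla\vp,\nabla w)\big]\d t\notag\\
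&\quad+\beta\sum_k(u\otimes G_k,\nabla w)\,\d W_k-\sum_k(b(\vp)\Sigma_k,\nabla w)\,\d B_k.\label{W2}
\end{align}

\begin{defin}\label{def}
A martingale solution consists of a filtered probability space satisfying the usual conditions, independent Brownian motions $W_k,B_k$ on it, and progressively measurable processes $u,\vp$ with the following properties, almost surely.
\begin{enumerate}[label=(\roman*)]
\item $u\in L^\infty(0,T;H_\sigma)\cap L^2(0,T;V_\sigma)$, $\vp\in C_w([0,T];L^2)\cap L^2(0,T;V_2)$ and $|\vp|\le1$.
\item For all $\psi\in C^\infty(\overline\OO)$ and $w\in D(\bA^2)$, equations \eqref{W1}--\eqref{W2} hold in integral form for a.e.\ $t$, with initial values $(\vp_0,\psi)$ and $(\rho(\vp_0)u_0,w)$.
\item $q=\vp u+J+\frac12\sum_k\Gamma_k$, where $J\in L^2(Q)$ is given as follows. If $\alpha=0$, then $\mu=-\Delta\vp+F'(\vp)\in L^2(0,T;H^1)$ and $J=-m(\vp)\nabla\mu$. If $\alpha\ge1$, then for a.e.\ $t$ and all $\eta\in C^1(\overline\OO)^d$ with $\eta\cdot\bn=0$,
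\begin{equation}\label{J}
(J,\eta)=-(\Delta\vp,\div(m(\vp)\eta))-((mF'')(\vp)\nabla\vp,\eta).
\end{equation}
\end{enumerate}
\end{defin}

The total energy is $\mathcal E(u,\vp)=\int_\OO\frac12\rho(\vp)|u|^2+\frac12|\nabla\vp|^2+F(\vp)$.

\begin{thm}\label{th1}
Assume \ref{A1}--\ref{A5}. Then \eqref{S1}--\eqref{S4} has a martingale solution such that
\[
\operatorname*{ess\,sup}_{t\le T}\Big(\|u\|^2+\|\vp\|_{H^1}^2+\int_\OO\Phi(\vp)\Big)+\int_Q\Big(|\nabla u|^2+|\Delta\vp|^2+\frac{|J|^2}{m(\vp)}\Big)
\]
has moments of every order. If $\alpha=0$ or $\alpha\ge2$, then $|\vp|<1$ a.e. Moreover, for a.e.\ $t$,
\begin{equation}\label{EI}
\E\,\mathcal E(u(t),\vp(t))+\E\int_0^t\!\!\int_\OO\Big(2\nu(\vp)|Du|^2+\frac{|J|^2}{m(\vp)}\Big)\le\mathcal E(u_0,\vp_0)+C\sigma^2,
\end{equation}
where $0/0=0$, and $C$ depends on the fields $\xi_k,\Sigma_k$ only through an upper bound for $\sigma$.
\end{thm}

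Under \ref{A6} one has $\frac12\sum_k\Gamma_k=-\kappa\nabla\Lambda(\vp)$, where $\Lambda(s)=\int_0^s(g')^2$. For $\alpha\geq1$, condition (iii) then gives
\begin{equation}\label{qweak}
(q,\eta)=(\vp u-(mF'')(\vp)\nabla\vp,\eta)-(\Delta\vp,\div(m(\vp)\eta))+\kappa(\Lambda(\vp),\div\eta),\qquad\eta\in H^1 .
\end{equation}
If $g=\sqrt\ell$, then $\Lambda(s)=\operatorname{artanh}s-s$. In this case we use \eqref{qweak} as the definition of the flux.

\begin{thm}\label{th2}
Let $m=\ell$ and $g=\sqrt\ell$, and assume \ref{A1}, \ref{A3}, \ref{A4} and \ref{A6}. Suppose that $d=2$, or that $d=3$ and $\rho_1=\rho_2$. Then there is a martingale solution, with \textup{(iii)} replaced by \eqref{qweak}, such that $|\vp|<1$ a.e.\ and
\[
\E\operatorname*{ess\,sup}_{t\le T}\|u\|^2+\E\int_Q\big(|\nabla u|^2+|\Delta\vp|^2+|\operatorname{artanh}\vp|^2\big)<\infty .
\]
\end{thm}

\begin{remark}\label{rem3d}
With $\eta=(\nabla w)^Tu$, formula \eqref{qweak} contains a term of size $|\Delta\vp||\nabla\vp||u|$. By \eqref{q2} it is integrable if $u\in L^4(Q)$, which holds for $d=2$. This is the only reason for the restriction on the densities when $d=3$.
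\end{remark}

\section{Proof of Theorem \ref{th1}}\label{sec3}
We use a single approximation index $j$. The parameters $\ep=\ep_j$ and $n=n_j$ are chosen in this order. Constants $C$ do not depend on $j$. Constants $C_j$ may depend on $j$ and $\ep$, but not on $n$.

\subsection{Regularization of the coefficients}
Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Set $g_j=\zeta(j\ell)g$, extended by zero to $\R$. Then $g_j$ is supported in $\{\ell\ge1/j\}$ and satisfies \ref{A5} uniformly in $j$.

Let $\pi_\ep$ be the projection of $\R$ onto $[-1+\ep,1-\ep]$, where $\ell(1-\ep)<1/j$. Put $m_\ep=m\circ\pi_\ep$. Let $F_\ep,\Phi_\ep\in C^2(\R)$ agree with $F,\Phi$ near $0$ and satisfy $F_\ep''=F''\circ\pi_\ep$ and $\Phi_\ep''=1/m_\ep$. On the support of $g_j$ the regularized functions coincide with the original ones, and
\begin{equation}\label{comp}
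|F_\ep''g_j|+\Phi_\ep''g_j^2\le C,\qquad\Big|\int_0^s\Phi_\ep''|g_j|\Big|\le C(1+\Phi_\ep(s))\quad\forall s\in\R .
\end{equation}
The last bound follows from $\Phi''|g|\le C\ell^{1-\alpha}\le C(1+|\Phi'|)$. By \ref{A1} and \ref{A2}, we also have $F_\ep\to F$ uniformly on $[-1,1]$, and $\Phi_\ep\le C\Phi$ there.

The Galerkin approximations need not take values in $[-1,1]$. We switch off the flux noise and the coupling when they leave a small neighbourhood of this interval. Set
\[
\chi=\chi_j(\vp)=1-\zeta\big(2j(\|\vp\|_\infty^2-1)\big),
\]
and, throughout the approximation, replace \eqref{GN} by
\[
G_k=\chi g_j(\vp)\xi_k,\qquad N_k=-\div G_k,\qquad\Gamma_k=\chi g_j'(\vp)N_k\xi_k .
\]

\begin{lem}\label{noise}
For every $\vp\in V_2$,
\begin{gather*}
\|N_k\|\le C\sigma_k(1+\|\nabla\vp\|),\qquad\|\Gamma_k\|\le C\sigma_k^2(1+\|\nabla\vp\|),\qquad\chi\|\nabla\vp\|_4^2\le C\|\Delta\vp\|,\\
\sum_k\big(\|\nabla N_k\|^2+|(\div\Gamma_k,\Delta\vp)|\big)\le C_1\sigma^2(1+\|\Delta\vp\|^2).
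\end{gather*}
\end{lem}
\begin{proof}
The first two bounds are immediate. If $\chi\ne0$, then $\vp^2<a^2:=1+1/j$, so \eqref{q2} applies and gives the third. On the support of $g_j$ we have $a^2-s^2\le2\ell(s)$. Hence $|g_j''(\vp)|\le C/(a^2-\vp^2)$, and \eqref{q2} yields $\|g_j''(\vp)|\nabla\vp|^2\|\le C\|\Delta\vp\|$. Since $g_j$, $g_j'$ and $g_jg_j''$ are bounded, expanding the derivatives gives
\[
\|\nabla N_k\|\le C\sigma_k(1+\|\Delta\vp\|),\qquad\|\div\Gamma_k\|\le C\sigma_k^2(1+\|\Delta\vp\|).\qedhere
\]
\end{proof}

Fix $K\ge1+C_1\sigma^2$ so large that $F_\ep''+\frac K2\Phi_\ep''\ge1$ for all $\ep$. After adding a constant to $F$, we have
\[
H_\ep:=F_\ep+K\Phi_\ep\ge1+\tfrac K2\Phi_\ep\ge1+cs^2 .
\]
In both cases of \ref{A2}, $(F+K\Phi)'(s)\to\pm\infty$ as $s\to\pm1$. By convexity, $H_\ep(s)\ge\lambda_\ep(|s|-1)_+$ with $\lambda_\ep\to\infty$ as $\ep\to0$. Note also that $\rho(s)\ge\rho_*-|\beta|(|s|-1)_+$, and that all norms on $Y_j$ are equivalent. We can therefore fix $\ep=\ep_j$ so small that $\int_\OO H_\ep(\vp)<2j$ implies
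\begin{equation}\label{eps}
\|(|\vp|-1)_+\|_1\le j^{-8},\qquad(\rho(\vp)w,w)\ge\tfrac12\rho_*\|w\|^2\quad\forall\,w\in Y_j .
\end{equation}

\subsection{Faedo--Galerkin approximation}
Let $Z_n$ be the span of the first $n\ge j$ Neumann eigenfunctions of $-\Delta$. Let $\Pi$ be the orthogonal projection onto $Z_n$, and $\Pi^\perp=I-\Pi$. The unknown $(\vp,p)$ lives in the open subset of $Z_n\times Y_j$ where $\int_\OO H_\ep(\vp)<2j$. By \eqref{eps}, the relation $P_j(\rho(\vp)u)=p$ defines $u\in Y_j$. Likewise, \eqref{U} with $w\in Y_j$ defines $U_k\in Y_j$, and $\|U_k\|\le C\sigma_k\|\nabla u\|$. Put
\[
\mu=-\Delta\vp+\Pi F_\ep'(\vp),\qquad J=-m_\ep(\vp)\nabla\mu,\qquad q=\chi\vp u+J+\frac12\sum_k\Gamma_k .
\]
We solve \eqref{W1}--\eqref{W2} for $\psi\in Z_n$ and $w\in Y_j$, with $(\nabla\vp\otimes\nabla\vp,\nabla w)$ replaced by
\begin{equation}\label{kort}
\chi(\mu\nabla\vp,w)=\chi(\nabla\vp\otimes\nabla\vp,\nabla w)-\chi(r\nabla\vp,w),\qquad r:=\Pi^\perp F_\ep'(\vp).
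\end{equation}
The initial data are $\vp(0)=\Pi\vp_0$ and $u(0)=P_ju_0$. Define
\begin{gather*}
\cK=\tfrac12(\rho(\vp)u,u),\qquad\cF=\tfrac12\|\nabla\vp\|^2+\int_\OO F_\ep(\vp),\qquad\cS=\int_\OO\Phi_\ep(\vp),\\
\cL=\cK+\cF+K\cS,\qquad\cD=\int_\OO\big(2\nu(\vp)|Du|^2+m_\ep(\vp)|\nabla\mu|^2+|\Delta\vp|^2\big).
\end{gather*}
We take $n$ so large that $\cK(0),\cF(0),\cS(0)$ are within $1/j$ of their values at $(P_ju_0,\vp_0)$. Then $\cL(0)\le C$. The coefficients of this finite dimensional It\^o system are locally Lipschitz, and $\{\cL\le j\}$ is a compact subset of the state space. Thus, for large $j$, there is a solution up to
\[
\tau_j=\inf\{t:\cL(t)\ge j\}\wedge T,
\]
and we stop it at that time.

The projection errors are measured by
\[
e_n=\|\Pi^\perp F_\ep'(\vp)\|_{H^1}+\|\Pi^\perp\Phi_\ep'(\vp)\|_{H^1}+\|\Pi^\perp|u|^2\|_{H^1}+\Big(\sum_k\|\Pi^\perp N_k\|^2\Big)^{1/2}.
\]
On $\{\cL\le j\}$ we have $\|\vp\|_{H^1}+\|u\|_{W^{1,\infty}}+e_n\le C_j$ and $\|q\|\le C_j(1+\cD^{1/2})$. The symbol $\cR$ will denote any of finitely many remainders satisfying
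\[
|\cR|\le C_j(1+\cD^{1/2})e_n .
\]

We claim that $n=n_j$ can be chosen so that
\begin{equation}\label{rem}
|\cR|\le(1+\cD)/j\quad\text{and}\quad\|r\|\le1/j\qquad\text{on }\{\cL\le j\}.
\end{equation}
The bound on $r$ holds for large $n$ because $\|F_\ep'(\vp)\|_{H^1}\le C_j$. Since $e_n\le C_j$, the bound on $\cR$ holds whenever $\cD\ge R_j$, for some $R_j$ independent of $n$. If $\cD\le R_j$, then $\vp$ lies in a bounded subset of $V_2$. Therefore $F_\ep'(\vp)$, $\Phi_\ep'(\vp)$ and $|u|^2$ lie in a compact subset of $H^1$, and $\sum_k\|N_k\|_{H^1}^2\le C_j$ by Lemma~\ref{noise}. So $e_n\to0$ uniformly on this set, which proves the claim.

\subsection{Uniform estimates}
For $H\in\{F_\ep,\Phi_\ep\}$, set $\Theta_H(s)=\int_0^sH''g_jg_j'$ and
\[
\cQ(H)=\frac{\chi^2}2\int_\OO\big[(H''g_j^2)(\vp)\,a_1-\Theta_H(\vp)\,a_2\big].
\]
By \eqref{comp}, $|\cQ(F_\ep)|\le C\sigma^2$ and $|\cQ(\Phi_\ep)|\le C(1+\cS)$.

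\begin{lem}\label{bal}
On $[0,\tau_j]$,
\begin{align}
\d\cK&=\Big[-\int_\OO2\nu(\vp)|Du|^2+\chi(\mu\nabla\vp,u)+I_B+\cR\Big]\d t+\d\cM_1,\label{b1}\\
\d\cF&=\Big[-\int_\OO m_\ep(\vp)|\nabla\mu|^2-\chi(\mu\nabla\vp,u)+I_W+\cQ(F_\ep)+\cR\Big]\d t+\d\cM_2,\label{b2}\\
\d\cS&=\Big[-\|\Delta\vp\|^2-\int_\OO F_\ep''(\vp)|\nabla\vp|^2+\cQ(\Phi_\ep)+\cR\Big]\d t+\d\cM_3,\label{b3}
\end{align}
where $|I_B|\le C\sigma^2(1+\|\nabla\vp\|^2)$ and $|I_W|\le C_1\sigma^2(1+\|\Delta\vp\|^2)$. The $\cM_i$ are martingales with
\[
\d[\cM_1]\le(C\|\nabla u\|^2+\cR)\,\d t,\qquad\d[\cM_2]\le C\cD\,\d t,\qquad\d[\cM_3]\le(C\cL^2+\cR)\,\d t .
\]
\end{lem}
\begin{proof}
\emph{Kinetic energy.} Regard $\cK$ as a function of $(\vp,p)$. In a direction $(\dot\vp,\dot p)$, its first derivative is $(\dot p,u)-\frac\beta2(\dot\vp,|u|^2)$. Since $\rho$ is affine, its second derivative is $(\rho(\vp)\dot u,\dot u)$, where $\dot u\in Y_j$ solves
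\[
(\rho(\vp)\dot u,w)=(\dot p,w)-\beta(\dot\vp,u\cdot w)\qquad\forall\,w\in Y_j .
\]
For every field $c$ we have $(u\otimes c,\nabla u)=\frac12(c,\nabla|u|^2)$. Hence the term $\varrho\,u\otimes u$ drops out, and the two terms containing $q$ add up to $\frac\beta2(q,\nabla\Pi^\perp|u|^2)=\cR$. In the same way, the coefficient of $\d W_k$ in $\d\cK$ is $\frac\beta2(G_k,\nabla\Pi^\perp|u|^2)$. The coefficient of $\d B_k$ is $-(b(\vp)\Sigma_k,\nabla u)$. This gives the bound on $[\cM_1]$.

In the direction of $\d W_k$ we have $\dot\vp=\Pi N_k$, and
\[
(N_k,u\cdot w)=((G_k\cdot\nabla)u,w)+(u\otimes G_k,\nabla w).
\]
Therefore
\[
(\rho(\vp)\dot u,w)=(\rho(\vp)U_k,w)+\beta(\Pi^\perp N_k,u\cdot w),
\]
and these directions contribute $\frac12\sum_k(\rho(\vp)U_k,U_k)+\cR$. The choice $w=U_k$ in \eqref{U} shows that
\[
(\rho(\vp)U_k,U_k)+\beta(U_k\otimes G_k,\nabla u)=0 .
\]
So the contribution cancels against the corresponding part of $\mathsf T$. In the direction of $\d B_k$ we have $\dot\vp=0$ and $(\rho(\vp)\dot u,\dot u)\le C\|\div(b(\vp)\Sigma_k)\|^2$, which gives $I_B$. This proves \eqref{b1}.

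\emph{Bulk terms.} Since $N_k=-\chi g_j'(\vp)\,\xi_k\cdot\nabla\vp-\chi g_j(\vp)\div\xi_k$, we have
\[
N_k^2+\Gamma_k\cdot\nabla\vp=\chi^2\big[g_j^2(\div\xi_k)^2+g_jg_j'\,(\div\xi_k)\,\xi_k\cdot\nabla\vp\big].
\]
We multiply by $H''(\vp)$ and integrate the last term by parts, using $\xi_k\cdot\bn=0$. This yields
\begin{equation}\label{bulk}
\frac12\sum_k\Big[(\Gamma_k,\nabla\Pi H'(\vp))+\int_\OO H''(\vp)|\Pi N_k|^2\Big]=\cQ(H)+\cR .
\end{equation}

\emph{Free energy.} The gradient of $\cF$ in $Z_n$ is $\mu$, so the drift of $\cF$ is
\[
(q,\nabla\mu)+\frac12\sum_k\Big[\|\nabla\Pi N_k\|^2+\int_\OO F_\ep''(\vp)|\Pi N_k|^2\Big].
\]
Now $(\vp u,\nabla\mu)=-(\mu\nabla\vp,u)$, and \eqref{bulk} applies. We obtain \eqref{b2} with
\[
I_W=\frac12\sum_k\big[\|\nabla\Pi N_k\|^2+(\div\Gamma_k,\Delta\vp)\big],
\]
which is bounded by Lemma~\ref{noise}. The coefficient of $\d W_k$ is $(G_k,\nabla\mu)$, and $g_j^2\le Cm_\ep$ gives the bound on $[\cM_2]$.

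\emph{Entropy.} We have $(\vp u,\nabla\Phi_\ep'(\vp))=0$ and
\[
(J,\nabla\Phi_\ep'(\vp))=-(\nabla\mu,\nabla\vp)=-\|\Delta\vp\|^2-\int_\OO F_\ep''(\vp)|\nabla\vp|^2 .
\]
Inserting $\Pi$ costs a remainder $\cR$, so \eqref{bulk} gives \eqref{b3}. Up to a projection error, the coefficient of $\d W_k$ is $-\chi(\Psi(\vp),\div\xi_k)$ with $\Psi(s)=\int_0^s\Phi_\ep''g_j$. By \eqref{comp}, it is bounded by $C\sigma_k\cL$.
\end{proof}

We add \eqref{b1}, \eqref{b2} and $K$ times \eqref{b3}. The coupling terms cancel, and $I_W$ is absorbed by the choice of $K$. By \eqref{rem}, for large $j$,
\[
\d\cL+\tfrac12\cD\,\d t\le C\cL\,\d t+\d\cM,\qquad\d[\cM]\le C(\cL^2+\cD)\,\d t .
\]
For $\gamma\ge2$, the Burkholder--Davis--Gundy and Young inequalities give
\[
\E\sup_{s\le t\wedge\tau_j}|\cM|^\gamma\le\eta\,\E\Big(\int_0^{t\wedge\tau_j}\cD\Big)^\gamma+C_{\gamma,\eta}\Big(1+\E\int_0^{t\wedge\tau_j}\cL^\gamma\Big)\qquad\forall\,\eta>0 .
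\]
The Gronwall lemma then yields
\begin{equation}\label{mom}
\E X_j^\gamma\le C_\gamma,\qquad X_j:=\sup_{t\le\tau_j}\cL+\int_0^{\tau_j}\cD .
\end{equation}
In particular, $\mathbb P(\tau_j<T)\le C/j^2$.

\subsection{Passage to the limit}\label{limit}
We now display the index $j$. Since $\|\vp u\|\le C\|\vp\|_{H^1}\|u\|_{H^1}$, the norm of $q_j$ in $L^2(0,\tau_j;L^2)$ is bounded by a polynomial in $X_j$. By \eqref{kort} and \eqref{rem}, the same holds for the drift of $p_j$ in $L^2(0,\tau_j;D(\bA^2)^*)$. Here we use that $P_j$ is a contraction on $D(\bA^2)$. The noise coefficients are bounded in $(H^1)^*$ and $D(\bA^2)^*$ by $C\sigma_k(1+\|u_j\|)$. By \eqref{mom} and Kolmogorov's criterion, $\vp_j$ and $p_j$ are bounded in probability in
\[
L^\infty(0,T;H^1)\cap C^{1/4}([0,T];(H^1)^*)\quad\text{and}\quad C^{1/4}([0,T];D(\bA^2)^*).
\]
By the Arzel\`a--Ascoli theorem, the laws of $(\vp_j,p_j,W,B,X_j)$ are tight on
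\[
C([0,T];L^4)\times C([0,T];D(\bA^3)^*)\times C([0,T];\R^{\mathbb N})^2\times\R .
\]

By the Skorokhod theorem, along a subsequence we may assume that copies $(\vp_j,p_j,W^j,B^j,X_j)$ converge almost surely to some $(\vp,p,W,B,X)$. All other approximate quantities are Borel functions of $(\vp_j,p_j)$, and the Galerkin equations remain valid. Increments of $(W^j,B^j)$ are independent of the past of $(\vp_j,p_j,W^j,B^j)$, and this property passes to the limit. Thus $W_k,B_k$ are independent Brownian motions for the augmented filtration generated by $(\vp,p,W,B)$.

Almost surely, $\sup_jX_j<\infty$ and, by the Borel--Cantelli lemma, $\tau_j=T$ for large $j$. We fix such an outcome. Then $\vp_j\rightharpoonup\vp$ in $L^2(0,T;V_2)$ and $\vp_j\to\vp$ in $L^2(0,T;H^1)$. By \eqref{eps}, $|\vp|\le1$. The sequence $p_j$ is bounded in $L^2(Q)$, so $p_j\to p$ in $L^2(0,T;V_\sigma^*)$ by interpolation. Lemma~\ref{vel} gives $u_j\to u$ in $L^2(0,T;L^4)$, and also weakly in $L^2(0,T;V_\sigma)$. The limit $u$ is a function of $(\vp,p)$, hence progressively measurable.

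\emph{The cut-off.} Let $v_j=(|\vp_j|-1)_+$. Interpolation, the embedding $H^2\subset C^{1/2}$ and \eqref{eps} give
\[
\|v_j\|_\infty\le C\|v_j\|_1^{1/7}\|v_j\|_{C^{1/2}}^{6/7}\le Cj^{-8/7}\|\vp_j\|_{H^2}^{6/7}.
\]
So $j\|v_j\|_\infty\to0$ in $L^2(0,T)$, and $\chi_j(\vp_j)\to1$ in measure on $(0,T)$.

\emph{The nonlinearities.} Suppose that $h_j$ are uniformly bounded on $\R$ and converge locally uniformly on $(-1,1)$ to a continuous function $h$. Since $\nabla\vp=0$ a.e.\ on $\{|\vp|=1\}$, dominated convergence gives
\begin{equation}\label{hconv}
h_j(\vp_j)\nabla\vp_j\to h(\vp)\nabla\vp\quad\text{in }L^2(Q).
\end{equation}
Also $g_j\to g$ and $g_jg_j'\to gg'$ uniformly, these functions being extended by zero. Hence $G_k^j\to G_k$ boundedly and in measure, and $\Gamma_k^j\to\Gamma_k$ in $L^2(Q)$. The sequence $U_k^j$ is bounded in $L^2(Q)$, and each of its weak limits solves \eqref{U}. Therefore $U_k^j\rightharpoonup U_k$. All series in $k$ converge uniformly in $j$, because their terms are $O(\sigma_k^2)$.

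\emph{The diffusive flux.} Along a subsequence, $-m_\ep(\vp_j)^{1/2}\nabla\mu_j\rightharpoonup\widehat J$ in $L^2(Q)$. Then $J_j\rightharpoonup J:=m(\vp)^{1/2}\widehat J$. We show that $J$ is given by Definition~\ref{def}(iii). In particular it is determined by $\vp$, and the whole sequence converges.

Let $\alpha\ge1$. For $\eta$ as in \eqref{J},
\[
(J_j,\eta)=-(\Delta\vp_j+r_j,\div(m_\ep(\vp_j)\eta))-((m_\ep F_\ep'')(\vp_j)\nabla\vp_j,\eta).
\]
The functions $m_\ep'$ and $m_\ep F_\ep''$ are uniformly bounded. So \eqref{hconv} and \eqref{rem} give \eqref{J}.

Let $\alpha=0$. Then $\nabla\mu_j$ is bounded in $L^2(Q)$. The function $F_\ep'(s)+c_Fs$ is nondecreasing, and it does not depend on $\ep$ near $\overline{\vp_0}$. Hence
\[
F_\ep'(s)(s-\overline{\vp_0})\ge c|F_\ep'(s)|-C(1+s^2).
\]
The mean of $\vp_j$ is conserved. Testing the definition of $\mu_j$ by $\vp_j-\overline{\vp_0}$ therefore gives
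\[
|\overline{\mu_j}|\le C\|F_\ep'(\vp_j)\|_1\le C(1+\|\vp_j\|^2+\|\nabla\mu_j\|\,\|\nabla\vp_j\|).
\]
Thus $\mu_j$ is bounded in $L^2(0,T;H^1)$, and $F_\ep'(\vp_j)=\mu_j+\Delta\vp_j+r_j$ is bounded in $L^2(Q)$. On $\{|\vp|=1\}$, monotonicity gives $|F_\ep'(\vp_j)|\to\infty$ in measure, so this set is null. It follows that $F_\ep'(\vp_j)\rightharpoonup F'(\vp)$, which identifies $\mu$ and $J$.

\emph{Conclusion.} We have shown that $q_j\rightharpoonup q$ in $L^2(Q)$. Since $u_j\to u$ strongly, all drift terms converge for $\psi\in\bigcup_nZ_n$ and $w\in\bigcup_jY_j$. The stochastic integrals converge by Lemma~\ref{stoch}. By density, \eqref{W1}--\eqref{W2} hold for all test functions.

The moment bounds follow from \eqref{mom}, weak lower semicontinuity and Fatou's lemma. If $\alpha\ge2$, then $\Phi(\pm1)=\infty$, and the entropy bound gives $|\vp|<1$ a.e.

\subsection{The energy inequality}
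We add \eqref{b1} and \eqref{b2} and take expectations. By \eqref{rem} and \eqref{mom},
\[
\E(\cK+\cF)(t\wedge\tau_j)+\E\int_0^{t\wedge\tau_j}\!\!\int_\OO\big(2\nu|Du_j|^2+m_\ep|\nabla\mu_j|^2\big)\le(\cK+\cF)(0)+C\sigma^2+\frac Cj .
\]
The right-hand side tends to $\mathcal E(u_0,\vp_0)+C\sigma^2$. On the left,
\[
\cK(t)=\sup_{w\in Y_j}\big[(p_j(t),w)-\tfrac12(\rho(\vp_j(t))w,w)\big]
\]
is lower semicontinuous along the convergences above, and so are the other terms. The lower bound $F_\ep(s)\ge-C(1+s^2)$ and \eqref{mom} justify the use of Fatou's lemma. This gives \eqref{EI} and completes the proof of Theorem~\ref{th1}.

\subsection{A bound independent of the derivatives of $g$}
The next section requires one more property of the solutions just constructed.

\begin{prop}\label{unif}
In Theorem~\ref{th1}, assume also \ref{A6} and $g^2\le m$. Then
\[
\E\operatorname*{ess\,sup}_{t\le T}\|u\|^2+\E\int_Q\big(|\nabla u|^2+|\Delta\vp|^2\big)\le C_0,
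\]
where $C_0$ does not depend on $g$.
\end{prop}
\begin{proof}
Here $C$ is independent of $g$, and $o(1)$ tends to zero as $j\to\infty$ for fixed $g$. By \eqref{rem} and \eqref{mom}, $\E\int_0^{\tau_j}|\cR|=o(1)$. Since $a_2=0$ and $\Phi_\ep''g_j^2\le1$, we have $\cQ(\Phi_\ep)\le C$. Moreover,
\[
c_F\|\nabla\vp_j\|^2\le c_F\|\vp_j\|\,\|\Delta\vp_j\|\le\tfrac12\|\Delta\vp_j\|^2+C\cS .
\]
Thus \eqref{b3} and the Gronwall lemma give $\E\int_0^{\tau_j}\|\Delta\vp_j\|^2\le C+o(1)$. By \eqref{kort} and Lemma~\ref{noise},
\[
\chi|(\mu_j\nabla\vp_j,u_j)|\le C\|\Delta\vp_j\|\,\|\nabla u_j\|+|\cR| .
\]
We insert this in \eqref{b1} and apply the Young and Burkholder--Davis--Gundy inequalities. This gives $\E\sup_{t\le\tau_j}\cK+\E\int_0^{\tau_j}\|\nabla u_j\|^2\le C+o(1)$. Fatou's lemma concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec4}
Let $m=\ell$ and $g_i=\zeta(i\ell)\sqrt\ell$ for $i\geq3$, and put $\Lambda_i(s)=\int_0^s(g_i')^2$. Each $g_i$ satisfies \ref{A5}. Uniformly in $i$, we have $g_i^2\le\ell$ and $|g_i'|\le C\ell^{-1/2}$.

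Let $(u_i,\vp_i)$ be the solutions given by Theorem~\ref{th1} and Proposition~\ref{unif}. They satisfy \eqref{qweak} with $\Lambda_i$ in place of $\Lambda$. From now on, constants do not depend on $i$. By \ref{A6},
\begin{equation}\label{Nsq}
\frac12\sum_kN_k^2=\kappa\,g_i'(\vp_i)^2|\nabla\vp_i|^2+\frac12g_i(\vp_i)^2a_1 .
\end{equation}

\subsection{The It\^o formula}\label{ito}
Suppose that $\vp$ solves \eqref{W1} with \eqref{qweak}, for one of the coefficients $g_i$ or for $g=\sqrt\ell$. Assume that $|\vp|\le1$ and that $u$, $\Delta\vp$ and the corresponding $\Lambda(\vp)$ belong to $L^2(\Omega\times Q)$. By \eqref{q2}, $\sum_k\E\int_QN_k^2<\infty$. Furthermore, the functional $f\mapsto\E\int_0^T(q,\nabla f)$ is continuous on
\[
\mathcal V=L^2(\Omega\times(0,T);H^2)\cap L^4(\Omega\times(0,T);W^{1,4}).
\]
For $S\in C^\infty([-1,1])$ we then have
\begin{equation}\label{ito1}
\E\int_\OO S(\vp)\Big|_0^T=\E\int_0^T\Big[(q,\nabla S'(\vp))+\frac12\sum_k(S''(\vp),N_k^2)\Big].
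\end{equation}
Let $\Delta^{-1}$ act on functions of zero mean, and set
\[
z=\Delta^{-1}(\vp-\overline{\vp_0}),\qquad y=\Delta^{-1}\big(S(\vp)-\overline{S(\vp)}\big).
\]
Then, similarly,
\begin{equation}\label{ito2}
\E(S(\vp),z)\Big|_0^T=\E\int_0^T\Big[(q,\nabla(S'(\vp)z+y))+\sum_k\Big(\tfrac12(S''(\vp)z,N_k^2)+(S'(\vp)N_k,\Delta^{-1}N_k)\Big)\Big].
\end{equation}
To justify both identities, mollify \eqref{W1} in space and apply the classical It\^o formula. The mollified $\vp$ takes values in $[-1,1]$, and it converges to $\vp$ in $\mathcal V$ by \eqref{q2}. Hence the test functions converge in $\mathcal V$ as well, while the mollified $N_k$ converge in $L^2$. The stochastic integrals are square integrable martingales and have mean zero.

\subsection{The logarithmic estimate}
\begin{lem}\label{log}
There is $\delta_0>0$ such that, for all $\delta\le\delta_0$ and all $i$,
\[
\E\int_Q\big(|\Lambda_i(\vp_i)|-C|\log\delta|\big)_+^2\le C\sqrt\delta+C\,\E\int_{Q\cap\{\ell(\vp_i)<2\delta\}}\big(1+|\nabla^2\vp_i|^2\big).
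\]
In particular, $\Lambda_i(\vp_i)$ is bounded in $L^2(\Omega\times Q)$.
\end{lem}
\begin{proof}
We write $(u,\vp)$ for $(u_i,\vp_i)$. Choose a smooth function $\vartheta$ that vanishes on $(-\infty,0]$ and is constant near $+\infty$, with $0\le\vartheta'\le1$, $|\vartheta''|\le C$ and $\vartheta(x)\ge x-1$ for $x\le\log i$. Set $\theta=\vartheta(\log(\delta/\ell))$, which is smooth on $[-1,1]$, and
\[
S(s)=\int_0^s\theta,\qquad\widetilde g(s)=\int_0^s\theta g_i',\qquad\widetilde\Lambda(s)=\int_0^s\theta(g_i')^2 .
\]
All these functions vanish on $\{\ell\ge\delta\}$. Since $\theta\le\log_+(\delta/\ell)$,
\begin{equation}\label{theta}
\ell|\theta'|+\ell^2|\theta''|\le C,\qquad|S|\le C\delta,\qquad\sqrt\ell\,\theta+|\widetilde g|\le C\sqrt\delta .
\end{equation}

We first compare $\widetilde\Lambda$ with $\Lambda_i$. Let $\Lambda^\delta(s)=\int_0^s1_{\{\ell<\delta e^{-2}\}}(g_i')^2$. On the support of its derivative we have $2\le\log(\delta/\ell)\le\log i$, and hence $|\Lambda^\delta|\le C\log(\delta/\ell)\le C\theta$ there. Integrating $\Lambda^\delta(\Lambda^\delta)'$ gives
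\begin{equation}\label{cmp}
(\Lambda^\delta)^2\le C|\widetilde\Lambda|,\qquad\text{while}\qquad|\Lambda_i|\le|\Lambda^\delta|+C|\log\delta| .
\end{equation}

Now we apply \eqref{ito2}. Since $|\vp|\le1$, elliptic regularity gives
\[
\|z\|_{W^{1,\infty}}+\|\Delta z\|_\infty\le C,\qquad\|y\|_{W^{1,\infty}}+\|\Delta y\|_\infty\le C\delta .
\]
The left-hand side of \eqref{ito2} is $O(\delta)$. We examine the terms on the right, using \eqref{qweak}.

\emph{The main term.} By \eqref{Nsq}, the terms containing $\theta'(g_i')^2|\nabla\vp|^2$ cancel, and
\[
\kappa(\Lambda_i(\vp),\Delta(\theta(\vp)z))+\frac12\sum_k(\theta'(\vp)z,N_k^2)=\kappa(\widetilde\Lambda(\vp),\vp-\overline{\vp_0})+\frac12((\theta'g_i^2)(\vp)z,a_1).
\]
The function $\widetilde\Lambda(s)$ has the sign of $s$ and vanishes for $|s|\le1-\delta$. For small $\delta$, the first term on the right is therefore at least $c\|\widetilde\Lambda(\vp)\|_1$. The second is bounded by $C|\{\ell(\vp)<\delta\}|$.

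\emph{The diffusive flux against $f=\theta(\vp)z$.} We have
\[
\div(m\nabla f)=(m\theta')'z|\nabla\vp|^2+m\theta'z\Delta\vp+(m\theta'+(m\theta)')\nabla\vp\cdot\nabla z+m\theta\Delta z .
\]
By \eqref{theta}, both this expression and $(mF'')\nabla\vp\cdot\nabla f$ are bounded by
\[
C\,1_{\{\ell(\vp)<\delta\}}\big(1+|\Delta\vp|+|\nabla\vp|^2/\ell(\vp)\big).
\]
We use \eqref{q1} with $v=1\pm\vp$. The contribution of these two terms is then at most $C\int_{\{\ell(\vp)<2\delta\}}(1+|\nabla^2\vp|^2)$.

\emph{Convection against $f$.} We have $(\vp u,\nabla f)=(S(\vp)u,\nabla z)$, which is bounded by $C\delta\|u\|$.

\emph{The terms with $y$.} By \eqref{qweak} and \eqref{cmp},
\[
|(q,\nabla y)|\le C\delta\big(|\log\delta|+\|u\|+\|\Delta\vp\|^2+\|\widetilde\Lambda(\vp)\|_1\big).
\]

\emph{The cross variation.} Since
\[
\theta(\vp)N_k=-\div(\widetilde g(\vp)\xi_k)+(\widetilde g-\theta g_i)(\vp)\div\xi_k
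\]
and $\|\Delta^{-1}N_k\|_{H^1}\le C\sigma_k$, this term is bounded by $C\sqrt\delta$.

For small $\delta$, the term $C\delta\|\widetilde\Lambda(\vp)\|_1$ is absorbed by the main term. By Proposition~\ref{unif}, $\E\int_Q|\widetilde\Lambda(\vp)|$ is then bounded by the right-hand side in the statement. The claim follows from \eqref{cmp}, and the choice $\delta=\delta_0$ gives the bound in $L^2$.
\end{proof}

\subsection{Passage to the limit in the phase equation}
Let $p_i=P(\rho(\vp_i)u_i)$ and
\[
X_i=\operatorname*{ess\,sup}_{t\le T}\|u_i\|^2+\int_Q\big(|\nabla u_i|^2+|\Delta\vp_i|^2+|\Lambda_i(\vp_i)|^2\big),
\]
so that $\E X_i\le C$. From \eqref{qweak} and \eqref{q2},
\[
|(q_i,\eta)|\le C\big(\|u_i\|+\|\Delta\vp_i\|+\|\Lambda_i(\vp_i)\|\big)\|\eta\|_{H^1}+C\|\Delta\vp_i\|^{3/2}\|\eta\|_4 .
\]
Thus the drift of $\vp_i$ is bounded in probability in $L^{4/3}(0,T;H^{-2})$. As in Subsection~\ref{limit}, the laws of $\vp_i$ are tight on $C([0,T];H^{-3})$.

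If $d=2$, Ladyzhenskaya's inequality bounds $u_i$ in $L^4(Q)$ in terms of $X_i$. If $d=3$, the flux does not appear in \eqref{W2}, because $\beta=0$. In both cases the drift of $p_i$ is bounded in probability in $L^1(0,T;D(\bA^2)^*)$. The stochastic integrals are bounded in $W^{1/4,2}(0,T;D(\bA^2)^*)$ by \cite[Lemma 2.1]{FlG}, and so $p_i$ is bounded in probability in this space. Its intersection with $L^2(0,T;H_\sigma)$ embeds compactly in $L^2(0,T;V_\sigma^*)$, by \cite[Theorem 2.1]{FlG}. Hence the laws of $p_i$ are tight on $L^2(0,T;V_\sigma^*)$.

We apply the Skorokhod theorem to $(\vp_i,p_i,W,B,X_i)$ as before, and take the augmented filtration generated by $(\vp,\int_0^\cdot p,W,B)$. Almost surely, $\vp_i\to\vp$ weakly in $L^2(0,T;H^2)$, and strongly in $L^2(0,T;H^1)$ and in $L^4(Q)$. By Lemma~\ref{vel}, $u_i\to u$ in $L^2(0,T;L^4)$.

The functions $\Lambda_i$ are nondecreasing and coincide with $\Lambda$ on $\{\ell\ge2/i\}$. Hence $\Lambda_i(\vp_i)\to\Lambda(\vp)$ in measure, with infinite limit on $\{|\vp|=1\}$. By Lemma~\ref{log} and Fatou's lemma, $|\vp|<1$ a.e.\ and $\Lambda(\vp)\in L^2(\Omega\times Q)$. By Vitali's theorem, the convergence holds in $L^1(\Omega\times Q)$. Together with \eqref{hconv} and Lemma~\ref{stoch}, this allows us to pass to the limit in \eqref{W1}. The bounds stated in Theorem~\ref{th2} follow by lower semicontinuity.

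\subsection{Strong convergence}
Subsection~\ref{ito} now applies both to $\vp_i$ and to $\vp$. In \eqref{ito1} we take $S=S_\delta$, where
\[
S_\delta''=h_\delta/m,\qquad h_\delta=\zeta(\ell/\delta),\qquad S_\delta(0)=S_\delta'(0)=0 .
\]
The convective term vanishes. The term with $\Lambda_i$ cancels the first term of \eqref{Nsq}. We obtain
\[
\E\int_\OO S_\delta(\vp_i)\Big|_0^T+\E\int_Q\big(h_\delta|\Delta\vp_i|^2+h_\delta'|\nabla\vp_i|^2\Delta\vp_i+h_\delta F''|\nabla\vp_i|^2\big)=\frac12\E\int_Qh_\delta\frac{g_i^2}m\,a_1,
\]
where the coefficients are evaluated at $\vp_i$. The same identity holds for $\vp$, with $g^2/m=1$.

We have $|h_\delta'|\le C\,1_{\{\ell<2\delta\}}/\ell$, and $S_\delta\to\Phi$ uniformly. By \eqref{q2} and dominated convergence, we may let $\delta\to0$. Using $g_i^2\le m$ for $\vp_i$, and $|\vp|<1$ a.e.\ for $\vp$, we find
\begin{align*}
\E\int_\OO\Phi(\vp_i(T))+\E\int_Q\big(|\Delta\vp_i|^2+F''(\vp_i)|\nabla\vp_i|^2\big)&\le\int_\OO\Phi(\vp_0)+\frac T2\int_\OO a_1\\
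&=\E\int_\OO\Phi(\vp(T))+\E\int_Q\big(|\Delta\vp|^2+F''(\vp)|\nabla\vp|^2\big).
\end{align*}
The first term on the left is lower semicontinuous, because $\Phi$ is convex and $\vp_i(T)\rightharpoonup\vp(T)$. So is the term with $F''$. Indeed, Fatou's lemma applies to $(F''+c_F)|\nabla\vp_i|^2$, and $\nabla\vp_i\to\nabla\vp$ in $L^2(\Omega\times Q)$ by the $L^4$ bound in \eqref{q2}. Hence
\[
\limsup_i\E\int_Q|\Delta\vp_i|^2\le\E\int_Q|\Delta\vp|^2 .
\]
Combined with weak convergence, and with \eqref{q2} applied to $\vp_i-\vp$, this gives
\begin{equation}\label{strong}
\nabla^2\vp_i\to\nabla^2\vp\ \text{ in }L^2(\Omega\times Q),\qquad\nabla\vp_i\to\nabla\vp\ \text{ in }L^4(\Omega\times Q).
\end{equation}

We return to Lemma~\ref{log}. By \eqref{strong}, the upper limit of its right-hand side as $i\to\infty$ is at most
\[
C\sqrt\delta+C\,\E\int_{Q\cap\{\ell(\vp)\le2\delta\}}(1+|\nabla^2\vp|^2).
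\]
This tends to zero with $\delta$, since $|\vp|<1$ a.e. Thus $|\Lambda_i(\vp_i)|^2$ is uniformly integrable, and
\begin{equation}\label{strong2}
\Lambda_i(\vp_i)\to\Lambda(\vp)\quad\text{in }L^2(\Omega\times Q).
\end{equation}

\subsection{Passage to the limit in the momentum equation}
Along a subsequence, \eqref{strong} and \eqref{strong2} hold almost surely in the corresponding spaces over $Q$. The tensor $\mathsf T$, the capillary term and the stochastic integrals in \eqref{W2} converge as in Subsection~\ref{limit}. This finishes the proof if $\beta=0$.

Let $d=2$, and put $\eta_i=(\nabla w)^Tu_i$. Almost surely, $\eta_i\to(\nabla w)^Tu$ weakly in $L^2(0,T;H^1)\cap L^4(Q)$. By \eqref{qweak},
\[
(q_i,\eta_i)=\big(\vp_iu_i-(mF'')\nabla\vp_i-m'\Delta\vp_i\nabla\vp_i,\ \eta_i\big)+\big(\kappa\Lambda_i(\vp_i)-m\Delta\vp_i,\ \div\eta_i\big),
\]
with coefficients evaluated at $\vp_i$. In the first pairing, the left factor converges strongly in $L^{4/3}(Q)$, by \eqref{hconv} and \eqref{strong}. In the second, it converges strongly in $L^2(Q)$, by \eqref{strong} and \eqref{strong2}. Hence the time integral of $(q_i,\eta_i)$ converges to that of $(q,(\nabla w)^Tu)$, and \eqref{W2} holds. The proof of Theorem~\ref{th2} is complete.

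\begin{thebibliography}{99}
\bibitem{ADG1} H. Abels, D. Depner, H. Garcke, \emph{Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities}, J. Math. Fluid Mech. 15 (2013), 453--480.
\bibitem{ADG2} H. Abels, D. Depner, H. Garcke, \emph{On an incompressible Navier--Stokes/Cahn--Hilliard system with degenerate mobility}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 1175--1190.
\bibitem{AGG} H. Abels, H. Garcke, G. Gr\"un, \emph{Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci. 22 (2012), 1150013.
\bibitem{BN} Z. Brze\'zniak, A. Ndongmo Ngana, \emph{Weak martingale solutions to stochastic Navier--Stokes--Cahn--Hilliard system with transport noise}, arXiv:2607.10486.
\bibitem{CD} Y. Chen, J. Du, \emph{Weak martingale solutions and large deviations for a variable-density anisotropic Cahn--Hilliard--Navier--Stokes system}, arXiv:2612.01511.
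\bibitem{Cook} H. E. Cook, \emph{Brownian motion in spinodal decomposition}, Acta Metall. 18 (1970), 297--306.
\bibitem{DGGG} K. Dareiotis, B. Gess, M. V. Gnann, G. Gr\"un, \emph{Non-negative martingale solutions to the stochastic thin-film equation with nonlinear gradient noise}, Arch. Ration. Mech. Anal. 242 (2021), 179--234.
\bibitem{DGT} A. Debussche, N. Glatt-Holtz, R. Temam, \emph{Local martingale and pathwise solutions for an abstract fluids model}, Phys. D 240 (2011), 1123--1144.
\bibitem{DGS1} A. Di Primio, M. Grasselli, L. Scarpa, \emph{A stochastic Allen--Cahn--Navier--Stokes system with singular potential}, J. Differential Equations 387 (2024), 378--431.
\bibitem{DGS2} A. Di Primio, M. Grasselli, L. Scarpa, \emph{Stochastic Cahn--Hilliard and conserved Allen--Cahn equations with logarithmic potential and conservative noise}, arXiv:2309.04261.
\bibitem{Donev} A. Donev, A. Nonaka, Y. Sun, T. G. Fai, A. L. Garcia, J. B. Bell, \emph{Low Mach number fluctuating hydrodynamics of diffusively mixing fluids}, Commun. Appl. Math. Comput. Sci. 9 (2014), 47--105.
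\bibitem{EG} C. M. Elliott, H. Garcke, \emph{On the Cahn--Hilliard equation with degenerate mobility}, SIAM J. Math. Anal. 27 (1996), 404--423.
\bibitem{Feh} B. Fehrman, \emph{Stochastic PDEs with correlated, non-stationary Stratonovich noise of Dean--Kawasaki type}, arXiv:2504.18370.
\bibitem{FG} B. Fehrman, B. Gess, \emph{Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise}, arXiv:2108.08858.
\bibitem{FP} E. Feireisl, M. Petcu, \emph{A diffuse interface model of a two-phase flow with thermal fluctuations}, arXiv:1804.05557.
\bibitem{FlG} F. Flandoli, D. Gatarek, \emph{Martingale and stationary solutions for stochastic Navier--Stokes equations}, Probab. Theory Related Fields 102 (1995), 367--391.
\bibitem{HH} P. C. Hohenberg, B. I. Halperin, \emph{Theory of dynamic critical phenomena}, Rev. Modern Phys. 49 (1977), 435--479.
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.
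\bibitem{LV} P.-L. Lions, C. Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 1537--1541.
\bibitem{MG} S. Metzger, G. Gr\"un, \emph{Existence of nonnegative solutions to stochastic thin-film equations in two space dimensions}, arXiv:2106.07973.
\bibitem{Sau} M. Sauerbrey, \emph{Martingale solutions to the stochastic thin-film equation in two dimensions}, arXiv:2108.05754.
\bibitem{Sc} L. Scarpa, \emph{The stochastic Cahn--Hilliard equation with degenerate mobility and logarithmic potential}, Nonlinearity 34 (2021), 3813--3857.
\end{thebibliography}
\end{document}
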